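\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Bounded and Almost Periodic Solvability
for Quasilinear Hyperbolic Systems in a Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kmit, Recke and Tkachenko studied quasilinear first-order hyperbolic systems in a strip,
with reflection boundary conditions of smoothing type and a small right-hand side.
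They proved that an exponential dichotomy of the linearization in $L^2$ yields a unique
small bounded classical solution, which inherits periodicity and almost periodicity from
the data. We give a short proof of this theorem under the same hypotheses. It does not
need the robustness of the dichotomy, which is the main part of the original argument.
Instead, a commutator identity shows that the square of a certain integral operator
gains one derivative, and an explicit approximate inverse then handles perturbations
of the characteristic speeds.
\end{abstract}

\section{Introduction}

\subsection{Problem setting and main result}

Let $\Pi=(0,1)\times\R$. Fix integers $0\le m\le n$, and put $x_j=0$ for $1\le j\le m$
and $x_j=1$ for $m<j\le n$. This paper deals with the system
\begin{equation}\label{eq}
\pd_tu+A(x,t,u)\pd_xu+B(x,t,u)u=f(x,t),\qquad (x,t)\in\Pi,
\end{equation}
for an $\R^n$-valued function $u$, under the boundary conditions
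\begin{equation}\label{bc}
(\Gamma u)_j(t):=u_j(x_j,t)-\sum_{k=1}^np_{jk}u_k(1-x_k,t)=0,\qquad j\le n.
\end{equation}
Here $A=\diag(A_1,\dots,A_n)$ and $B$ are real $n\times n$ matrix functions, and
$p_{jk}\in\R$.

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm. A function is of
class $BC^l$ if its derivatives of orders $0,\dots,l$ are bounded and continuous, and
$\|\cdot\|_l$ is the sum of their supremum norms. We abbreviate
$X^l=BC^l(\overline\Pi;\R^n)$ and $L^2=L^2((0,1);\R^n)$. The hypotheses are those of
\cite{KRT}.

\medskip
{\bf(H1)} There are $\de_0,\Lambda_0>0$ such that, on
$\overline\Pi\times\{v\in\R^n:|v|\le\de_0\}$, the matrices $A$ and $B$ are of class
$BC^2$ and
$$
A_j\ge\Lambda_0\ \ (j\le m),\qquad A_j\le-\Lambda_0\ \ (j>m),\qquad
|A_j-A_k|\ge\Lambda_0\ \ (j\ne k).
$$

{\bf(H2)} $f\in X^2$.

\medskip
{\bf(H3)} Every product of the form $p_{i_1i_2}p_{i_2i_3}\cdots p_{i_ni_{n+1}}$ is zero.

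\medskip
With $a(x,t)=A(x,t,0)$ and $b(x,t)=B(x,t,0)$, the linearized problem reads
\begin{equation}\label{lin}
\LL u:=\pd_tu+a\pd_xu+bu=0,\qquad \Gamma u=0.
\end{equation}
Its evolution family is defined as follows, see \cite[Theorem 2.3]{KL}. Let $C_0^1$ be the
space of $\R^n$-valued $C^1$-functions with compact support in $(0,1)$. For $s\in\R$ and
$\vphi\in C_0^1$, problem \eqref{lin} has a unique solution
$u\in C^1([0,1]\times[s,\infty);\R^n)$ with $u(\cdot,s)=\vphi$. The maps
$\vphi\mapsto u(\cdot,t)$ extend to bounded operators $U(t,s)$ on $L^2$. They are strongly
continuous in $(t,s)$, their norms grow at most exponentially in $t-s$, and
$U(t,r)U(r,s)=U(t,s)$ for $t\ge r\ge s$.

\begin{defn}
The family $U$ has an {\rm exponential dichotomy on $\R$} if there are $M,\alpha>0$ and
bounded, strongly continuous projections $P(t)$ and $Q(t)=I-P(t)$ on $L^2$ with the
following properties for $t\ge s$. First, $U(t,s)P(s)=P(t)U(t,s)$. Second, $U(t,s)$ maps
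the range of $Q(s)$ bijectively onto that of $Q(t)$, with inverse $U(s,t)$. Third, the
norms of $U(t,s)P(s)$ and $U(s,t)Q(t)$ do not exceed $Me^{-\alpha(t-s)}$.
\end{defn}

Our aim is a simple proof of the main result of Kmit, Recke and Tkachenko
\cite[Theorem~1.5]{KRT}.

\begin{thm}\label{main}
Let {\bf(H1)}--{\bf(H3)} hold, and let $U$ have an exponential dichotomy on $\R$.

{\rm(i)} There are $\eps,\de>0$ such that, whenever $\|f\|_2\le\eps$, problem
\eqref{eq}, \eqref{bc} has exactly one classical solution $u\in X^1$ with $\|u\|_1\le\de$.

{\rm(ii)} If $A$, $B$ and $f$ are Bohr almost periodic in $t$, uniformly in $x\in[0,1]$ and
$|v|\le\de_0$, then $u$ is Bohr almost periodic in $t$, uniformly in $x$. If they are
$\tau$-periodic in $t$, then so is $u$.
\end{thm}

Section \ref{sec:comm} compares the proof with earlier work. In Section \ref{sec:rob} we
show that unique solvability of the linear problem in $X^0$ is stable under perturbations
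of the leading coefficients. Section \ref{sec:dich} derives this solvability from the
dichotomy, and Section \ref{sec:main} treats the quasilinear problem.

\section{Motivation and comments}\label{sec:comm}

\subsection{Earlier work}

An iteration for \eqref{eq} changes the characteristic speeds at every step, and such a
change is an unbounded perturbation. In \cite{KRT} this difficulty is met by proving that
the $L^2$-dichotomy persists. That proof combines a perturbation theorem of Henry \cite{H},
smoothing theorems for initial-boundary value problems \cite{K,KL}, and a nine-step
comparison of two evolution families along two systems of characteristics. A further
section of \cite{KRT} identifies generalized solutions with solutions of an abstract Cauchy
problem. Almost periodicity is then proved for each iterate and its first derivatives.

Subsequent papers allow more general boundary conditions, but replace the dichotomy by
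other assumptions. These are dissipativity conditions on the coefficients in \cite{KRT2},
exponential stability in $H^1$ for the bounded solutions of linear problems in \cite{KT1},
and robust exponential stability for the periodic problems in \cite{KT2}. We know of no
proof of Theorem \ref{main} in full generality besides the original one.

\subsection{Our approach and its sources}

We write each linear problem in the whole strip as $(I+K)u=Tg$, where $T$ solves the
decoupled system and $K$ carries the coupling. When the speeds change slightly, $K$
changes slightly as an operator from $X^1$ to $X^0$. On the other hand, $K^2$ maps $X^0$
to $X^1$. By the identity \eqref{param} below, these two facts make the invertibility of
$I+K$ stable. So the dichotomy is needed for the unperturbed problem only. No perturbed
evolution family appears, and characteristics of different systems are never compared.

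Several ingredients are borrowed. Integration along characteristics, the weighted energy
inequality and the iteration with frozen speeds are as in \cite{KRT}. The gain of a
derivative by the squared coupling operator is known from the work of Kmit and Recke
\cite{KR}; see also \cite{KT2} and the regularity principle in \cite{KR2}. We prove it,
together with the $L^1$--$L^\infty$ bound that we need, by the first step of the classical
procedure for decoupling a system modulo lower order terms, cf.\ Taylor \cite{T}. The
identity \eqref{param} is a second order variant of a device of Brakhage and Anselone
\cite{A,Br} from the numerical analysis of integral equations. The approximating functions
in Section \ref{sec:dich} come from the theory of evolution semigroups \cite{CL}.
Boundedness in a strong norm combined with contraction in a weak one is a standard scheme,
see \cite{Ma}.

\subsection{What is taken for granted}

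The only result on hyperbolic systems that we quote is the existence of $U$, without which
the theorem cannot be stated. Otherwise we use textbook facts, such as smooth dependence
for ordinary differential equations, the bounded inverse theorem, and the existence of
common almost periods. We neither use nor reprove the robustness of the dichotomy
\cite[Theorem 3.8]{KRT}, which is of interest in its own right.

\section{Robustness of bounded solvability}\label{sec:rob}

\subsection{Auxiliary statements}

Besides the norms $\|\cdot\|_l$ we use
$$
[g]_s=\int_0^1\!\!\int_\R e^{-|t-s|}\,|g(x,t)|\,dt\,dx,\qquad s\in\R,
$$
also for functions of $t$ alone. Note that $[g]_s\le e^{|s|}[g]_0$. Let $Y$ be the Banach
space of measurable functions $g:\Pi\to\R^n$ with $[g]_0<\infty$. The space $X^1$ is dense
in $Y$.

Let $\la=\diag(\la_j)\in BC^1$ and $\beta=\diag(\beta_j)\in BC^0$ be matrix functions on
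$\overline\Pi$, and consider the decoupled problem
\begin{equation}\label{dec}
\pd_xu+\la\pd_tu+\beta u=g,\qquad\Gamma u=h.
\end{equation}
Its characteristics $\om_j(\xi)=\om_j(\xi,x,t)$, $0\le\xi\le1$, are given by
$\pd_\xi\om_j=\la_j(\xi,\om_j)$ and $\om_j(x,x,t)=t$. A {\it continuous solution} is a
continuous function that satisfies \eqref{dec} when $(\pd_x+\la_j\pd_t)u_j$ is read as
the derivative along the $j$-th characteristic. A continuous solution of class $C^1$ is
the same thing as a classical solution.

\begin{lemma}\label{lem:dec}
Let $l\in\{0,1,2\}$, and let $\la,\beta,g,h$ be of class $BC^l$, with $\la\in BC^1$. Then
\eqref{dec} has a unique continuous solution $u$. It belongs to $X^l$, and
\begin{align}
\|u\|_l&\le C\,(\|g\|_l+\|h\|_l),\label{est1}\\
\sup_{0\le x\le1}\,[u(x,\cdot)]_s&\le C\,([g]_s+[h]_s),\qquad s\in\R.\label{est2}
\end{align}
The constant $C$ depends only on the $p_{jk}$ and on an upper bound for
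$\|\la\|_1+\|\la\|_l+\|\beta\|_l$.
\end{lemma}

\begin{proof}
If the trace $\psi_j=u_j(x_j,\cdot)$ is known, the $j$-th equation has the unique solution
$$
u_j(x,t)=c_j(x_j,x,t)\,\psi_j(\om_j(x_j))
+\int_{x_j}^xc_j(\xi,x,t)\,g_j(\xi,\om_j(\xi))\,d\xi,
$$
where $c_j(\xi,x,t)=\exp\int_x^\xi\beta_j(\zeta,\om_j(\zeta))\,d\zeta$. Since $\xi$ and $x$
range over $[0,1]$, the variational equations show that $\om_j-t$ and $c_j$ are of class
$BC^l$, with norms at most $C$. Hence $\|u_j\|_l\le C(\|\psi_j\|_l+\|g_j\|_l)$. Moreover,
$|\om_j-t|\le\|\la\|_0$ and
\begin{equation}\label{jac}
\pd_t\om_j(\xi,x,t)=\exp\int_x^\xi(\pd_t\la_j)(\zeta,\om_j(\zeta))\,d\zeta
\ge e^{-\|\la\|_1}.
\end{equation}
So the change of variable $t\mapsto\om_j(\xi,x,t)$ gives
$[u_j(x,\cdot)]_s\le C([\psi_j]_s+[g_j]_s)$ for every $x$.

By {\bf(H3)}, the directed graph with an edge $j\to k$ whenever $p_{jk}\ne0$ has no cycles
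or loops. The indices can therefore be ordered so that $p_{jk}\ne0$ only if $k$ precedes
$j$. In this order, $\psi_j=h_j+\sum_kp_{jk}u_k(1-x_k,\cdot)$ involves only components
that have already been found and estimated. The lemma follows by induction.
\end{proof}

Put $\la^0=a^{-1}$ and write $a^{-1}b=E+N$, where $E$ is diagonal and $N$ has zero
diagonal. These matrices are of class $BC^2$. By {\bf(H1)} there is $\eta_0>0$ such that
$|\la^0_j-\la^0_k|\ge3\eta_0$ for $j\ne k$. From now on, $\la$ is a diagonal matrix
function with $\|\la-\la^0\|_1\le\eta_0$, so that
\begin{equation}\label{gap}
|\la_j-\la_k|\ge\eta_0\qquad\text{for }j\ne k.
\end{equation}
The letter $C$ stands for constants that depend only on $A$, $B$ and the $p_{jk}$. There is
one exception in this section. In estimates of the norm $\|\cdot\|_2$ we assume
$\la\in BC^2$, and $C$ may also depend on an upper bound for $\|\la\|_2$.

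Set $D_\la=\pd_x+\la\pd_t+E$. Let $T_\la g$ be the continuous solution of $D_\la u=g$,
$\Gamma u=0$, and let $K_\la=T_\la N$. We write $T_0$ and $K_0$ if $\la=\la^0$. By Lemma
\ref{lem:dec}, the operators $T_\la$ and $K_\la$ are bounded on $X^l$ and extend to bounded
operators on $Y$. For $u\in X^1$ and $g\in X^0$, the problem
\begin{equation}\label{pde}
(D_\la+N)u=g,\qquad\Gamma u=0
\end{equation}
is equivalent to
\begin{equation}\label{int}
(I+K_\la)u=T_\la g.
\end{equation}

\begin{lemma}\label{lem:sm}
For $l=0,1$, the operator $T_\la NT_\la$ maps $X^l$ into $X^{l+1}$, and
\begin{equation}\label{sm1}
\|T_\la NT_\la g\|_{l+1}\le C\|g\|_l.
\end{equation}
For $g\in Y$, the function $T_\la NT_\la g$ is continuous, and
\begin{equation}\label{sm2}
|(T_\la NT_\la g)(x,s)|\le C[g]_s,\qquad(x,s)\in\overline\Pi.
\end{equation}
\end{lemma}

\begin{proof}
Put $y=T_\la g$ and $z=T_\la Ny$. Subscripts $x$ and $t$ will denote derivatives.

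\smallskip
{\it Step 1. A formula for $z_t$ when $g\in X^1$.} In this case $y,z\in X^1$, and
$z_x+\la z_t=r$ with $r=Ny-Ez\in X^1$. Integrate the $j$-th equation along
$\om(\xi)=\om_j(\xi,0,t)$ and differentiate the result in $t$:
$$
\om_t(x)\,(\pd_tz_j)(x,\om(x))=(\pd_tz_j)(0,t)
+\int_0^x\om_t(\xi)\,(\pd_tr_j)(\xi,\om(\xi))\,d\xi.
$$
In view of \eqref{jac}, this says that, along characteristics,
\begin{equation}\label{diff}
(D_\la+\la_t)z_t=Ny_t+N_ty-E_tz.
\end{equation}
To remove the term $Ny_t$, define a matrix $S$ by $S_{jj}=0$ and
$S_{jk}=N_{jk}/(\la_j-\la_k)$ for $j\ne k$. Then $\la S-S\la=N$. Since $D_\la y=g$, the
product rule gives
\begin{equation}\label{comm}
(D_\la+\la_t)(Sy)=Ny_t+Sg+Zy,\qquad Z:=S_x+\la S_t+\la_tS+ES-SE.
\end{equation}
Subtract \eqref{comm} from \eqref{diff} and note that $\Gamma z_t=0$. We obtain
\begin{equation}\label{grad}
z_t=Sy+w,\qquad z_x=Ny-Ez-\la(Sy+w),
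\end{equation}
where $w$ is the continuous solution of the decoupled problem
\begin{equation}\label{w}
(D_\la+\la_t)w=(N_t-Z)y-E_tz-Sg,\qquad\Gamma w=-\Gamma(Sy).
\end{equation}

{\it Step 2. Estimates.} The data in \eqref{w} contain no derivatives of $g$, $y$ or $z$.
So \eqref{w} defines $w$ for every $g\in X^0$. By \eqref{gap},
$\|S\|_{l+1}+\|Z\|_l\le C$. Applying Lemma \ref{lem:dec} to $y$, $z$ and $w$ in turn, we get
\begin{align}
\|y\|_l+\|z\|_l+\|w\|_l&\le C\|g\|_l,\label{yzw1}\\
[y(x,\cdot)]_s+[z(x,\cdot)]_s+[w(x,\cdot)]_s&\le C[g]_s.\label{yzw2}
\end{align}
Here a bound for $\|\la\|_2$ is needed only in the case $l=1$ of \eqref{yzw1}.

Given $g\in X^0$, approximate it in $Y$ by elements of $X^1$. By \eqref{yzw2}, the
corresponding $y$, $z$, $w$ converge in $Y$, so \eqref{grad} remains true in the sense of
distributions. Its right-hand sides belong to $X^0$, hence $z\in X^1$. Now \eqref{sm1}
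follows from \eqref{grad} and \eqref{yzw1}. Furthermore,
$$
|z(x,s)|=\Bigl|\int_{-\infty}^se^{t-s}(z+z_t)(x,t)\,dt\Bigr|\le C[g]_s
$$
by \eqref{grad} and \eqref{yzw2}. This is \eqref{sm2} for $g\in X^0$. It shows that
convergence of $g$ in $Y$ implies locally uniform convergence of $z$. The assertion for
$g\in Y$ follows by density.
\end{proof}

\subsection{Perturbation theorem}

\begin{thm}\label{pert}
Suppose that $I+K_0$ is bijective on $X^0$. Then there is $\eta\in(0,\eta_0]$ such that,
for $\|\la-\la^0\|_1\le\eta$ and $g\in X^0$, equation \eqref{int} has a unique solution
$u\in X^0$. If $g\in X^l$, where $l\in\{0,1,2\}$, then $u\in X^l$ and
$\|u\|_l\le C\|g\|_l$.
\end{thm}

\begin{proof}
Write $K=K_\la$. By \eqref{sm1}, $K^2$ is bounded from $X^l$ to $X^{l+1}$ for $l=0,1$. The
operator $G=(I+K_0)^{-1}$ is bounded on $X^0$ by the bounded inverse theorem. It is also
bounded on $X^1$, because $G=I-K_0+K_0^2G$.

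For $v\in X^1$ we have $K_0v\in X^1$ and $D_\la K_0v=Nv+(\la-\la^0)\pd_tK_0v$. Applying
$T_\la$ gives $(K_0-K)v=T_\la\bigl((\la-\la^0)\pd_tK_0v\bigr)$, whence
$$
\|(K-K_0)v\|_0\le C\eta\|v\|_1.
$$
We can therefore fix $\eta$ so small that both $(K-K_0)GK^2$ and $G(K-K_0)K^2$ have norm
at most $1/2$ on $X^0$. The identity
\begin{equation}\label{param}
(I+K)(I-K+GK^2)=I+(K-K_0)GK^2
\end{equation}
then shows that $I+K$ has a right inverse on $X^0$ of norm at most $C$. If $(I+K)v=0$, then
$v=K^2v$ and $(I+K_0)v=(K_0-K)v$. Thus $v=-G(K-K_0)K^2v$, and so $v=0$.

This proves the theorem for $l=0$. The cases $l=1$ and $l=2$ follow, one after the other,
from $u=(I-K)T_\la g+K^2u$.
\end{proof}

\section{From the dichotomy to bounded solvability}\label{sec:dich}

\subsection{The abstract problem}

Assume that $U$ has an exponential dichotomy on $\R$. We use only the following standard
consequence, see e.g.\ \cite{LRS}. For every bounded continuous $\psi:\R\to L^2$ there is
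exactly one bounded continuous $u:\R\to L^2$ such that
\begin{equation}\label{mild}
u(t)=U(t,s)u(s)+\int_s^tU(t,r)\psi(r)\,dr\qquad\text{for all }t\ge s.
\end{equation}
Indeed, substitution shows that
$$
u(t)=\int_{-\infty}^tU(t,r)P(r)\psi(r)\,dr-\int_t^\infty U(t,r)Q(r)\psi(r)\,dr
$$
is such a function. If $\psi=0$, then $P(t)u(t)=U(t,s)P(s)u(s)$ and
$Q(s)u(s)=U(s,t)Q(t)u(t)$. Letting $s\to-\infty$ in the first equality and $t\to\infty$ in
the second gives $u=0$.

\subsection{Solvability of the integral equation}

\begin{thm}\label{bij}
If $U$ has an exponential dichotomy on $\R$, then $I+K_0$ is bijective on $X^0$.
\end{thm}

\begin{proof}
Note that $\LL=a(D_{\la^0}+N)$.

\smallskip
{\it Step 1. Injectivity.} Put $\mu=1+\sum_{j,k}p_{jk}^2$, and let $\mu_j(x)$ be the affine
function with $\mu_j(x_j)=1$ and $\mu_j(1-x_j)=\mu$. For a classical solution $v$ of
\eqref{lin} on $[0,1]\times[s,\infty)$, the energy
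$V(t)=\sum_j\int_0^1\mu_j|a_j|^{-1}v_j^2\,dx$ is equivalent to $\|v(\cdot,t)\|_{L^2}^2$.
Integration by parts, the condition $\Gamma v=0$ and the Cauchy--Schwarz inequality give
$$
V'\le CV+\sum_jv_j(x_j,t)^2-\mu\sum_jv_j(1-x_j,t)^2\le CV.
$$
Hence $\|v(\cdot,t)\|_{L^2}\le Ce^{C(t-s)}\|v(\cdot,s)\|_{L^2}$.

Now let $u\in X^0$ and $(I+K_0)u=0$. Then $u=K_0^2u\in X^1$, so $u$ is a classical solution
of \eqref{lin}. Apply the last estimate to $v=u-U(\cdot,s)\vphi$, and let $\vphi\in C_0^1$
tend to $u(\cdot,s)$ in $L^2$. This gives \eqref{mild} with $\psi=0$. As $u$ is bounded,
$u=0$.

\smallskip
In the next two steps we fix $g\in X^0$ and let $u$ be the bounded solution of \eqref{mild}
with $\psi=ag$. Observe that $[u]_s\le2\sup_t\|u(t)\|_{L^2}$ for all $s$.

\smallskip
{\it Step 2. The equation $(I+K_0)u=T_0g$ holds in $Y$.} Let $J=[s,s']$. Consider the
functions $r\mapsto\chi(r)U(r,\sigma)\vphi$, extended by zero to $r\le\sigma$, where
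$\sigma\in J$, $\vphi\in C_0^1$, and $\chi$ is a continuous scalar function with compact
support in $(\sigma,\infty)$. Their span is dense in $L^1(J;L^2)$. To see this, it suffices
to approximate the product of $\vphi\in C_0^1$ with the indicator of an interval. Cut the
interval into short pieces $[\sigma,\sigma']$. By strong continuity, $U(r,\sigma)\vphi$ is
uniformly close to $\vphi$ on these pieces, and the indicator of each piece is an
$L^1$-limit of functions $\chi$.

In the right-hand side of \eqref{mild}, replace $u(s)$ by an approximation
$\vphi_0\in C_0^1$, and $\psi$ by an approximating finite sum
$\tilde\psi=\sum_i\chi_iU(\cdot,\sigma_i)\vphi_i$. The result is
$$
v(t)=U(t,s)\vphi_0+\sum_i\Bigl(\int_s^t\chi_i(r)\,dr\Bigr)U(t,\sigma_i)\vphi_i.
$$
By the definition of $U$, this function is of class $C^1$ on $[0,1]\times J$, with
$\Gamma v=0$ and $\LL v=\tilde\psi$. Let $\theta(t)$ be a scalar $C^1$-function supported
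in the interior of $J$. Then $\theta v\in X^1$, and the equivalence of \eqref{pde} and
\eqref{int} gives
$$
(I+K_0)(\theta v)=T_0\bigl(\theta a^{-1}\tilde\psi+\theta'a^{-1}v\bigr).
$$
As $\vphi_0\to u(s)$ in $L^2$ and $\tilde\psi\to ag$ in $L^1(J;L^2)$, we have $v\to u$ in
$C(J;L^2)$. Since $T_0$ and $K_0$ are bounded on $Y$, it follows that
$(I+K_0)(\theta u)=T_0(\theta g+\theta'a^{-1}u)$. As $J$ was arbitrary, this holds for every
$C^1$-function $\theta$ with compact support. Take $\theta(t)=\theta_1(t/R)$ with
$\theta_1(0)=1$, and let $R\to\infty$. Dominated convergence yields $(I+K_0)u=T_0g$.

\smallskip
{\it Step 3. Surjectivity.} Substituting $u=T_0(g-Nu)$ into itself, we get
$$
u=T_0g-T_0NT_0(g-Nu).
$$
Since $\sup_s[g-Nu]_s<\infty$, the second part of Lemma \ref{lem:sm} shows that $u\in X^0$.
Finally, given $w\in X^0$, choose $g=-Nw$. Then $(I+K_0)u=-K_0w$, that is,
$(I+K_0)(u+w)=w$.
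\end{proof}

\section{Proof of the main Theorem \ref{main}}\label{sec:main}

\subsection{Bounded solutions}

By Theorem \ref{bij}, the hypothesis of Theorem \ref{pert} is satisfied. We show that
every sufficiently small $\de\le\min\{1,\de_0\}$ works with $\eps=\de^2$. The constants $C$
below do not depend on $\de$.

Let $\BB=\{v\in X^1:\|v\|_1\le\de\}$. For $v\in\BB$ put
\begin{gather*}
\la[v]=A(x,t,v)^{-1},\qquad\rho[v]=a^{-1}b-\la[v]B(x,t,v),\\
L[v]=D_{\la[v]}+N,\qquad F[v]=\la[v]f+\rho[v]v.
\end{gather*}
After multiplication by $A^{-1}$, system \eqref{eq} becomes $L[u]u=F[u]$. We have
$\la[0]=\la^0$ and $\rho[0]=0$. So {\bf(H1)}, the chain rule and the mean value theorem
give, for $v,\tilde v\in\BB$,
$$
\|\la[v]-\la^0\|_1+\|\rho[v]\|_1\le C\de,\qquad
\|\la[v]-\la[\tilde v]\|_0+\|\rho[v]-\rho[\tilde v]\|_0\le C\|v-\tilde v\|_0.
$$
In particular, for small $\de$, Theorem \ref{pert} applies to $\la[v]$ for all $v\in\BB$.
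Since $\|f\|_2\le\de^2$, we also get
\begin{equation}\label{F1}
\|F[v]\|_1\le C\de^2,\qquad\|F[v]-F[\tilde v]\|_0\le C\de\|v-\tilde v\|_0.
\end{equation}
If, in addition, $\|v\|_2\le1$, then $\|\la[v]\|_2+\|\rho[v]\|_2\le C$, and
\begin{equation}\label{F2}
\|F[v]\|_2\le C\bigl(\|f\|_2+\|\rho[v]\|_2\|v\|_1+\|\rho[v]\|_1\|v\|_2\bigr)\le C\de.
\end{equation}

\medskip
{\it Claim 1. For small $\de$, the relations
\begin{equation}\label{iter}
u^0=0,\qquad L[u^i]u^{i+1}=F[u^i],\qquad\Gamma u^{i+1}=0
\end{equation}
define a sequence $u^i\in\BB\cap X^2$ with $\|u^i\|_2\le1$.}

\smallskip
If $u^i$ has these properties, then Theorem \ref{pert}, \eqref{F1} and \eqref{F2} provide
$u^{i+1}\in X^2$ with $\|u^{i+1}\|_1\le C\de^2$ and $\|u^{i+1}\|_2\le C\de$. It suffices to
require $C\de\le1$.

\medskip
{\it Claim 2. Let $u,v,\tilde u,\tilde v\in\BB$ and $r\in X^0$ satisfy
$$
L[v]u=F[v],\qquad L[\tilde v]\tilde u=F[\tilde v]+r,\qquad\Gamma u=\Gamma\tilde u=0.
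$$
Then, for small $\de$,}
\begin{equation}\label{contr}
\|u-\tilde u\|_0\le\tfrac12\|v-\tilde v\|_0+C\|r\|_0.
\end{equation}

Indeed,
$$
L[v](u-\tilde u)=F[v]-F[\tilde v]+(\la[\tilde v]-\la[v])\pd_t\tilde u-r.
$$
The norm of the right-hand side in $X^0$ is at most $C\de\|v-\tilde v\|_0+\|r\|_0$. It
remains to apply Theorem \ref{pert} with $l=0$.

\medskip
{\it Claim 3. Problem \eqref{eq}, \eqref{bc} has exactly one solution in $\BB$.}

\smallskip
By \eqref{contr} with $r=0$, we have $\|u^{i+1}-u^i\|_0\le\frac12\|u^i-u^{i-1}\|_0$. Thus
$(u^i)$ is a Cauchy sequence in $X^0$, and by Claim 1 it is bounded in $X^2$. Taylor's
formula gives
$$
\|w\|_1\le C\bigl(\sigma^{-1}\|w\|_0+\sigma\|w\|_2\bigr),
\qquad w\in X^2,\quad0<\sigma\le\tfrac12.
$$
Hence $(u^i)$ converges in $X^1$ to some $u\in\BB$. Passing to the limit in \eqref{iter},
we see that $u$ solves \eqref{eq}, \eqref{bc}. If $\tilde u\in\BB$ is any solution, then
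\eqref{contr} with $v=u$, $\tilde v=\tilde u$ and $r=0$ gives $\tilde u=u$. This proves
part (i).

\subsection{Almost periodic and periodic solutions}

For $\tau\in\R$, let $\kappa(\tau)$ be the supremum of
$$
|A(x,t+\tau,v)-A(x,t,v)|+|B(x,t+\tau,v)-B(x,t,v)|+|f(x,t+\tau)-f(x,t)|
$$
over $(x,t)\in\overline\Pi$ and $|v|\le\de_0$. The translate $\tilde u(x,t)=u(x,t+\tau)$
belongs to $\BB$ and satisfies \eqref{bc}. It also satisfies \eqref{eq} up to a continuous
error of size at most $\kappa(\tau)$. Hence $L[\tilde u]\tilde u=F[\tilde u]+r$ with
$\|r\|_0\le\kappa(\tau)/\Lambda_0$. Estimate \eqref{contr} with $v=u$ and
$\tilde v=\tilde u$ now gives
\begin{equation}\label{shift}
\sup_{(x,t)\in\overline\Pi}|u(x,t+\tau)-u(x,t)|\le C\kappa(\tau).
\end{equation}

If the data are $\tau$-periodic, then $\kappa(\tau)=0$, and $u$ is $\tau$-periodic. Suppose
that the data are almost periodic. For every $\gamma>0$, finitely many Bohr almost periodic
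functions with values in Banach spaces have a relatively dense set of common
$\gamma$-almost periods \cite{Co}. So the set $\{\tau:\kappa(\tau)<\gamma\}$ is relatively
dense for every $\gamma>0$. By \eqref{shift}, $u$ is Bohr almost periodic in $t$, uniformly
in $x$. This proves part (ii). \qed

\end{document}
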